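\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cc}{\mathfrak{c}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Growth of relative class numbers and their exponents for function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The genus of an extension of function fields over $\FF_q$ is known to be bounded by a linear function of the logarithm of the relative class number. We find a slope for this bound which is optimal whenever $q$ is a square, and which for general $q$ can be lowered if and only if the Drinfeld--Vl\u adu\c t bound can. We also bound the genus by $e^{2+o(1)}$, where $e$ is only the exponent of the relative class group. The power $2$ is optimal, and the resulting finiteness theorem answers a question of Kadets and Keliher.
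\end{abstract}

\maketitle

\section{Introduction}

Leitzel and Madan \cite{LM} began the study of extensions of function fields over finite fields in which the class number does not grow, and Kedlaya \cite{K1,K2,K3} completed their classification. Arango-Pi\~neros, Chara, Hamakiotes, Kedlaya and Rama \cite[Theorem~1.1]{ACHKR} then treated an arbitrary relative class number $m$. They gave the optimal bound $(\sqrt m+1)^2$ for the size of the constant field, and bounds of the shape $a+b\log m$ for the genera. Two questions remain: how small the slope $b$ can be, and whether the genera stay bounded when one fixes only the exponent of the relative class group. This paper addresses both.

Throughout, $F'/F$ is a finite separable extension of degree $d>1$. The fields $F,F'$ have constant fields $\FF_q,\FF_{q'}$, genera $g,g'$, curves $C,C'$ and Jacobians $J,J'$. We write $\pi\colon C'\to C$ for the covering and $m=h_{F'}/h_F$ for the relative class number. Any extension is built from a \emph{constant} one ($F'=F\FF_{q'}$) and a \emph{purely geometric} one ($q'=q$). As in \cite{ACHKR}, we therefore always assume that
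\begin{center}
$F'/F$ is constant with $g>0$, \quad or \quad $F'/F$ is purely geometric with $g'>g$.
\end{center}
The Prym variety $A$ of $\pi$ has dimension $(d-1)g$ in the first case and $g'-g$ in the second.

\subsection{Bounds in terms of the class number}

Put
\[
\beta_q=\frac{1}{\log q-(\sqrt q-1)\log(1+1/q)}.
\]
Let $I(q)$ be Ihara's constant, the limit superior of $\#X(\FF_q)/g(X)$ over curves $X/\FF_q$ as $g(X)\to\infty$. The Drinfeld--Vl\u adu\c t bound \cite{DV} says that $I(q)\le\sqrt q-1$.

\begin{theorem}\label{thm:order}
The following statements hold.
\begin{enumerate}
\item[(a)] For every $q$ and every $b>\beta_q$, there is an explicit $a=a(q,b)$ such that
\begin{equation}\label{eq:main}
\max\{g,\dim A\}\le a+b\log m,\qquad g'\le 2a+2b\log m .
\end{equation}
\item[(b)] If $q$ is a square, none of these slopes can be lowered. There is a sequence of constant quadratic extensions, and also one of purely geometric quadratic extensions, with $m\to\infty$ and $g\sim\dim A\sim\beta_q\log m$. In the second, $g'\sim2\beta_q\log m$.
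\item[(c)] For any $q$, there exist $a$ and $b<\beta_q$ for which \eqref{eq:main} always holds if and only if $I(q)<\sqrt q-1$.
\item[(d)] For all $q$ we have $g\le12+2.71\log m$ and $g'\le27+5.42\log m$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (a) is Lemma~\ref{lem:slope} and part (d) is Lemma~\ref{lem:numerical}. Part (b) follows from Lemmas~\ref{lem:sharp-constant} and~\ref{lem:sharp-geometric}, and part (c) from Lemmas~\ref{lem:sharp-constant} and~\ref{lem:converse}.
\end{proof}

Here are the slopes for $g$ over the smallest fields, rounded up.\footnote{For $q>4$ the slope proved in \cite{ACHKR} is $1/(2\log(\sqrt q-1))$, which exceeds $\beta_q$. Its value at $q=5$ is misprinted as $0.106$ in \cite[Lemma~3.1]{ACHKR}.}
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|c|}\hline
 & $q=2$ & $q=3$ & $q=4$ & $q=5$\\ \hline
\cite{ACHKR}, purely geometric & $8.37$ & $19.34$ & $6.83$ & $2.36$\\ \hline
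\cite{ACHKR}, constant & $3.37$ & $19.34$ & $6.83$ & $2.36$\\ \hline
$\beta_q$ & $1.905$ & $1.127$ & $0.860$ & $0.723$\\ \hline
\end{tabular}
\end{center}
In the case $m=q=2$ left open in \cite{ACHKR}, part (d) lowers the bound on $g$ for purely geometric extensions from $51$ to $13$. We do not determine the best slope for nonsquare $q$. By (c), doing so would decide the open problem of whether $I(q)=\sqrt q-1$. The best slope is always at least $1/\log q$, so $\beta_q$ is within a factor $1.32$ of it (Lemma~\ref{lem:sharp-constant}).

The proof treats all $q$ alike, using the explicit formula method of Serre \cite{Serre} and Drinfeld--Vl\u adu\c t. We expand $\log m$ in Frobenius traces, as is done for the absolute class number in the generalized Brauer--Siegel theorem of Tsfasman--Vl\u adu\c t \cite{TV} and in its explicit form due to Lebacque--Zykin \cite{LZ}. To reach the right constant one must use the fact that a place of degree $r$ lies under a place of degree at most $dr$. For $d=2$, a form of this appears in \cite[(7.7)]{K1}.

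\subsection{Bounds in terms of the exponent}

Define the \emph{relative class group} $G$ to be $J(\FF_{q'})/J(\FF_q)$ in the constant case. In the purely geometric case, define it to be $J'(\FF_q)/(\pi^*J)(\FF_q)$, where $\pi^*J\subset J'$ is the image of $J$. Since $\pi^*J$ is isogenous to $J$, the group $G$ has order $m$. It is a quotient of the group $\Pic^0C'/\pi^*\Pic^0C$ considered by Kadets and Keliher \cite{KK}, so the next theorem also applies to the exponent of that group.

\begin{theorem}\label{thm:exponent}
Let $e$ be a positive integer with $eG=0$.
\begin{enumerate}
\item[(a)] We have $q\le(e+1)^2$. If $F'/F$ is constant, then $q^{d/2}\le e(\sqrt q+1)+1$.
\item[(b)] Put $d^*=1$ if $F'/F$ is Galois or $g\le1$, and $d^*=d-1$ otherwise. Then
\begin{equation}\label{eq:exponent}
\sqrt{g'}\le 3e\,\bigl(2\log_q(100g')+3\bigr)\log_2(2d^*).
\end{equation}
Consequently $g'=O(e^2\log^4(2e))$, with an effective absolute constant.
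\item[(c)] Whenever $e+1$ is a prime power, there are both constant and purely geometric quadratic extensions such that $G$ has exponent $e$, $q=(e+1)^2$ and $g'=e(e+1)/2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Parts (a) and (c) are Lemmas~\ref{lem:q} and~\ref{lem:hermitian}. Inequality \eqref{eq:exponent} is trivial for $g'=1$, and is otherwise proved in Lemmas~\ref{lem:g2}--\ref{lem:constant}. Riemann--Hurwitz gives $d^*\le g'$, so $\sqrt{g'}=O(e\log^2(2g'))$. This yields first $\log(2g')=O(\log(2e))$ and then the last assertion of (b).
\end{proof}

\begin{corollary}\label{cor:finite}
For each $e$, up to isomorphism there are only finitely many separable coverings $C'\to C$ of degree $>1$ between curves of genus at least $2$ over finite fields such that $\Pic^0C'/\pi^*\Pic^0C$ has exponent $e$.
\end{corollary}
\begin{proof}
The theorem bounds $q$ and $g'$, and Riemann--Hurwitz then bounds $g$ and $d$. Over a finite field there are finitely many curves of a given genus, and finitely many maps of a given degree between two of them.
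\end{proof}

This answers the closing question of \cite{KK}, which was open even for $e=2$. The closest earlier result is \cite[Theorem~1.3]{KK}. Up to a logarithm, it bounds $e$ from below by constant multiples of $\sqrt{g'}/d$ and of $\sqrt{g'}/g$, and so gives nothing when $d$ and $g$ both have size $\sqrt{g'}$. For bounded $d$ or $g$, inequality \eqref{eq:exponent} is comparable to the bounds of \cite{KK}. What is new is that $d$ enters only through its logarithm. The examples in (c) attain \eqref{eq:exponent} up to an absolute constant, and they show that the power $e^2$ is optimal. We have not been able to remove the factor $\log^4(2e)$.

Like Madan--Madden \cite{MM}, Stichtenoth \cite{Sti} and Kadets--Keliher, we start from places of degree about $2\log_qg'$. In \cite{KK} these give functions on $C'$ whose degree is proportional to $d$, and the Castelnuovo--Severi inequality is applied to them. We instead obtain sections of vector bundles whose slope does not depend on $d$, and use products of such sections to show that a divisor $\delta(f_1+f_2)-\Delta$ on $C'\times C'$ is nef. The relation between divisors of this shape and the genus is classical; see \cite{FM} and its references.

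\section{General facts}

Curves are smooth, projective and geometrically connected. Write $n=\dim A$. By Riemann--Hurwitz,
\begin{equation}\label{eq:RH}
g\le1+\frac n{d-1},\qquad g'\le g+n .
\end{equation}
Let $a_r$ be the number of places of $F$ of degree $r$, and let $N_i=\#C(\FF_{q^i})=\sum_{r\mid i}ra_r$. For integers $k,r\ge1$ set
\begin{align*}
\ell_k(r)&=\sum_{1\le j\le k/r}\frac{q^{-rj}}j, &
w_k(r)&=r\sum_{1\le j\le k/r}\Bigl(1-\frac{rj}{k+1}\Bigr)q^{-rj/2},\\
\tau_k&=2\sum_{i>k}\frac{q^{-i/2}}i, &
c_k&=\sum_{i=1}^k\Bigl(1-\frac i{k+1}\Bigr)(q^{i/2}+q^{-i/2}).
\end{align*}
As $k\to\infty$ we have $\ell_k(r)\to-\log(1-q^{-r})$, $w_k(r)\to r/(q^{r/2}-1)$ and $\tau_k\to0$.

\subsection{The order of the Prym variety}

We have $m=\#A(\FF_q)=\prod(1-\alpha)$, where $\alpha$ runs over the $2n$ Frobenius eigenvalues of $A$. These have absolute value $\sqrt q$, so $m\ge(\sqrt q-1)^{2n}$. The functional equation gives $m=q^n\prod(1-\alpha/q)$. With $T_i=\sum\alpha^i$, this reads
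\begin{equation}\label{eq:logm}
\log m=n\log q-\sum_{i\ge1}\frac{T_i}{iq^i},\qquad |T_i|\le2nq^{i/2}.
\end{equation}

\begin{lemma}\label{lem:truncate}
For every $k\ge1$,
\[
\log m\ge(\log q-\tau_k)\,n-\sum_{r\le k}\bigl(\ell_k(r)-\ell_k(dr)\bigr)a_r .
\]
\end{lemma}
\begin{proof}
The terms of \eqref{eq:logm} with $i>k$ contribute at most $\tau_kn$. Measure the degree of a place $v'$ of $F'$ over $\FF_q$, even in the constant case, and put $N_i'=\sum_{\deg v'\mid i}\deg v'$. We claim that
\begin{equation}\label{eq:traces}
\sum_{i\le k}\frac{T_i}{iq^i}\le\sum_{i\le k}\frac{N_i-N_i'}{iq^i}.
\end{equation}
In the purely geometric case $T_i=N_i-N_i'$. In the constant case, the eigenvalues of $A$ are the products of those of $J$ with the nontrivial $d$-th roots of unity. Let $\epsilon_i=d$ if $d\mid i$ and $\epsilon_i=0$ otherwise. Then $N_i'=\epsilon_iN_i$ and
\begin{equation}\label{eq:constant-trace}
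T_i=(\epsilon_i-1)(q^i+1-N_i)=N_i-N_i'-(1-\epsilon_i)(q^i+1).
\end{equation}
Now \eqref{eq:traces} follows from
\[
\sum_{i\le k}\frac{(1-\epsilon_i)(q^i+1)}{iq^i}=\sum_{i\le k}\frac{1+q^{-i}}i-\sum_{j\le k/d}\frac{1+q^{-dj}}j\ge0 .
\]

The right side of \eqref{eq:traces} equals $\sum_v\ell_k(\deg v)-\sum_{v'}\ell_k(\deg v')$, where $v$ and $v'$ run over the places of $F$ and $F'$. Above each $v$ lies some $v'$ with $\deg v'\le d\deg v$. Since $\ell_k$ is nonnegative and nonincreasing, the lemma follows.
\end{proof}

\subsection{Bounds on point counts}

The next lemma is the argument of \cite{DV}.

\begin{lemma}\label{lem:fejer}
For every $k\ge1$ we have $\sum_{r\le k}w_k(r)a_r\le g+c_k$.
\end{lemma}
\begin{proof}
The Fej\'er kernel $1+2\sum_{i\le k}(1-\frac i{k+1})\cos i\theta$ is nonnegative. Summing it over the arguments of the $2g$ Frobenius eigenvalues of $J$ gives
\[
g+\sum_{i\le k}\Bigl(1-\frac i{k+1}\Bigr)q^{-i/2}(q^i+1-N_i)\ge0 .
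\]
Now substitute $N_i=\sum_{r\mid i}ra_r$.
\end{proof}

A sequence of curves over $\FF_q$ is \emph{optimal} if $g\to\infty$ and $a_1/g\to\sqrt q-1$ along it. One exists exactly when $I(q)=\sqrt q-1$.

\begin{corollary}\label{cor:optimal}
Along an optimal sequence, $N_i/g\to\sqrt q-1$ for every fixed $i$.
\end{corollary}
\begin{proof}
For $2\le r\le k$, Lemma~\ref{lem:fejer} gives $\limsup a_r/g\le(1-(\sqrt q-1)w_k(1))/w_k(r)$. The right side tends to $0$ as $k\to\infty$.
\end{proof}

We also need a crude count. A curve of genus $\gamma$ over $\FF_q$ has at most $(2\gamma+2)q^i$ points over $\FF_{q^i}$, by the Weil bound. Summing over $i$, we get
\begin{equation}\label{eq:crude}
\#\{\text{geometric points }x:\ \#\FF_q(x)\le y\}\le4(\gamma+1)y .
\end{equation}

\subsection{Quadratic twists}\label{sec:twist}

Let $X/\FF_q$ be a curve with Frobenius endomorphism $\Phi$ and an involution $\iota$ defined over $\FF_q$. Put $C=X/\iota$. The \emph{twist} of $X$ by $\iota$ is the $\FF_q$-form $C'$ of $X$ whose Frobenius is $\iota\Phi$. It has the same genus as $X$, and $C'\to C$ is a purely geometric double cover. Since $\iota$ acts as $-1$ on the Prym variety of $X\to C$, the Prym variety of $C'\to C$ has traces
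\begin{equation}\label{eq:twist}
T_i=(-1)^{i-1}\bigl(\#X(\FF_{q^i})-\#C(\FF_{q^i})\bigr).
\end{equation}

\section{Bounds in terms of the class number}

\subsection{Upper bounds}

For $2\le d\le\infty$, with the convention $\ell_k(\infty)=0$, put
\[
\Lambda_{k,d}=\max_{1\le r\le k}\frac{\ell_k(r)-\ell_k(dr)}{w_k(r)} .
\]
Then $0\le\Lambda_{k,d}\le\Lambda_{k,\infty}$. Lemmas~\ref{lem:truncate} and~\ref{lem:fejer}, together with \eqref{eq:RH}, give the following inequality.

\begin{proposition}\label{prop:explicit}
For every $k\ge1$,
\[
\log m\ge\Bigl(\log q-\tau_k-\frac{\Lambda_{k,d}}{d-1}\Bigr)n-\Lambda_{k,d}(1+c_k).
\]
\end{proposition}

To pass to the limit in $k$, define
\[
\lambda_2(r)=\frac{q^{r/2}-1}r\log(1+q^{-r}),\qquad
\lambda_\infty(r)=-\frac{q^{r/2}-1}r\log(1-q^{-r}).
\]
Thus $1/\beta_q=\log q-\lambda_2(1)$. This is positive because $\lambda_2(1)<(\sqrt q-1)/q\le1/4$.

\begin{lemma}\label{lem:limit}
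Both $\lambda_2$ and $\lambda_\infty$ are strictly decreasing, and $\lambda_\infty(1)<2\lambda_2(1)$. For $d\in\{2,\infty\}$ we have $\Lambda_{k,d}\to\lambda_d(1)$ as $k\to\infty$. The same maximum taken only over $2\le r\le k$ tends to $\lambda_d(2)$.
\end{lemma}
\begin{proof}
Put $x=q^{r/2}$ and $y=x^{-2}$. Up to a positive constant, $\lambda_d(r)$ is the product of $(x-1)/\log x$ with $\log(1+y)$ or with $-\log(1-y)$. The logarithmic derivatives of these three functions with respect to $\log x$ are
\[
\frac x{x-1}-\frac1{\log x}<1,\qquad
\frac{-2y}{(1+y)\log(1+y)}\le-1,\qquad
\frac{2y}{(1-y)\log(1-y)}\le-2 .
\]
This proves monotonicity. The inequality $\lambda_\infty(1)<2\lambda_2(1)$ says that $q/(q-1)<(1+1/q)^2$, that is, $q+1<q^2$.

For fixed $r$, the ratio in the definition of $\Lambda_{k,d}$ tends to $\lambda_d(r)$. For all $k\ge r$ it is at most $4q^{-r/2}$, because $\ell_k(r)\le2q^{-r}$ and $w_k(r)\ge r(1-\frac r{k+1})q^{-r/2}\ge\frac12q^{-r/2}$. So the limit in $k$ commutes with the maximum over $r$.
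\end{proof}

\begin{lemma}\label{lem:slope}
Let $b>\beta_q$. There is a $k$ with $\log q-\tau_k-\max\{\Lambda_{k,2},\frac12\Lambda_{k,\infty}\}\ge1/b$. For any such $k$, \eqref{eq:main} holds with $a=1+b\Lambda_{k,\infty}(1+c_k)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:limit}, the left side of the condition tends to $1/\beta_q$. Proposition~\ref{prop:explicit} gives $n\le a-1+b\log m$, both for $d=2$ and for $d\ge3$. Now use \eqref{eq:RH}.
\end{proof}

\begin{lemma}\label{lem:numerical}
For all $q$ we have $g\le12+2.71\log m$ and $g'\le27+5.42\log m$.
\end{lemma}
\begin{proof}
For $q\ge5$, the bound $m\ge(\sqrt5-1)^{2n}$ gives $n\le2.36\log m$. For $q\le4$ we apply Proposition~\ref{prop:explicit} with the values below, all rounded up. The column $\Lambda$ shows $\Lambda_{k,2}$ in the first row and $\Lambda_{k,\infty}$ in the others. In each row the maximum occurs at $r=1$.
\begin{center}
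\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
$q$ & $d$ & $k$ & $\tau_k$ & $c_k$ & $\Lambda$ & bound on $n$\\ \hline
$2$ & $2$ & $7$ & $0.0434$ & $13.49$ & $0.2802$ & $11+2.71\log m$\\ \hline
$2$ & $\ge3$ & $7$ & $0.0434$ & $13.49$ & $0.4780$ & $17+2.44\log m$\\ \hline
$3$ & $\ge2$ & $3$ & $0.1061$ & $4.75$ & $0.6194$ & $10+2.69\log m$\\ \hline
$4$ & $\ge2$ & $3$ & $0.0530$ & $6.04$ & $0.5393$ & $5+1.26\log m$\\ \hline
\end{tabular}
\end{center}
By \eqref{eq:RH} we always have $g\le1+n$ and $g'\le1+2n$. In the second row we have $g\le1+n/2$ and $g'\le1+3n/2$.
\end{proof}

\subsection{Optimality}

By \eqref{eq:logm} and dominated convergence, if a sequence of extensions satisfies $T_i/n\to(-1)^{i-1}\theta$ for every $i$, then
\begin{equation}\label{eq:dominated}
\frac{\log m}n\longrightarrow\log q-\theta\log(1+1/q).
\end{equation}

\begin{lemma}\label{lem:sharp-constant}
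For every $q$ there are constant quadratic extensions with $m\to\infty$ and $g=n\sim\log m/\log q$. If $I(q)=\sqrt q-1$, there are also such extensions with $g=n\sim\beta_q\log m$.
\end{lemma}
\begin{proof}
By \eqref{eq:constant-trace}, $T_i=(-1)^{i-1}(N_i-q^i-1)$. For hyperelliptic curves of growing genus, $N_i\le2(q^i+1)$, so \eqref{eq:dominated} applies with $\theta=0$. For an optimal sequence it applies with $\theta=\sqrt q-1$, by Corollary~\ref{cor:optimal}.
\end{proof}

\begin{lemma}\label{lem:sharp-geometric}
If $q$ is a square, then $I(q)=\sqrt q-1$, and there are purely geometric quadratic extensions with $m\to\infty$ and $g\sim n\sim g'/2\sim\beta_q\log m$.
\end{lemma}
\begin{proof}
Let $q=s^2$. Garcia and Stichtenoth \cite{GS} proved that the fields
\[
\FF_q(x_1,\dots,x_j),\qquad x_{i+1}^s+x_{i+1}=\frac{x_i^s}{x_i^{s-1}+1},
\]
form a tower with steps of degree $s$ and constant field $\FF_q$, whose curves $X_j$ form an optimal sequence. For $j\ge2$, the curve $X=X_j$ has an involution $\iota$. If $s$ is odd, send every $x_i$ to $-x_i$. If $s$ is even, send $x_j$ to $x_j+1$ and fix the other $x_i$.

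Let $C'\to C=X/\iota$ be the twist from \S\ref{sec:twist}, so that $X$ has genus $g'$. We have $\#C(\FF_q)\ge\frac12\#X(\FF_q)$, so $g\to\infty$. We also have $g\le\frac12(g'+1)$. By the Drinfeld--Vl\u adu\c t bound for $C$, these two inequalities force $g\sim g'/2$ and show that the curves $C$ form an optimal sequence too. By \eqref{eq:twist} and Corollary~\ref{cor:optimal}, applied to both $X$ and $C$, we may take $\theta=\sqrt q-1$ in \eqref{eq:dominated}.
\end{proof}

\begin{lemma}\label{lem:converse}
If $I(q)<\sqrt q-1$, then \eqref{eq:main} holds for some $a$ and some $b<\beta_q$.
\end{lemma}
\begin{proof}
For $d\ge3$ this follows from Proposition~\ref{prop:explicit}, since $\frac12\lambda_\infty(1)<\lambda_2(1)$. Let $d=2$. By hypothesis there is $0<\mu<1$ with $a_1\le\mu(\sqrt q-1)g+O(1)$ for all curves over $\FF_q$. Let $\Lambda_k^*$ be the maximum defining $\Lambda_{k,2}$, taken only over $r\ge2$. By Lemma~\ref{lem:fejer}, the sum in Lemma~\ref{lem:truncate} is at most
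\[
\Lambda_k^*(g+c_k)+\bigl(\ell_k(1)-\ell_k(2)-\Lambda_k^*w_k(1)\bigr)a_1 .
\]
By Lemma~\ref{lem:limit}, the coefficient of $a_1$ tends to $(\lambda_2(1)-\lambda_2(2))/(\sqrt q-1)>0$. So for large $k$ the sum is at most $\mu_kg+O_k(1)$, where
\[
\mu_k\longrightarrow\lambda_2(2)+\mu\bigl(\lambda_2(1)-\lambda_2(2)\bigr)<\lambda_2(1).
\]
Fix $k$ with $\mu_k+\tau_k<\lambda_2(1)$ and use \eqref{eq:RH}.
\end{proof}

\section{A criterion for bounded genus}

In this section $X$ is a curve of genus $\gamma$ over $\FF_q$, and $\bar X$ is its base change to $\kappa=\overline{\FF}_q$. A place of $X$ of degree $k$ is viewed as a reduced divisor of degree $k$ on $\bar X$. Our goal is the following statement.

\begin{proposition}\label{prop:criterion}
Let $\phi\colon Z\to\bar X$ be a separable covering of curves over $\kappa$ of degree $\nu$, let $B$ be a divisor of degree $0$ on $Z$, and let $e\ge1$. Let $\RR$ be a set of places of $X$ of degree $k$ with
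\begin{equation}\label{eq:many}
k\,\#\RR>4\nu k+8(2\gamma+1)q^{k/2}.
\end{equation}
Suppose that for each $R\in\RR$ there is $u_R\in\kappa(Z)^\times$ with
\[
\dv(u_R)=B+E_R-e\,\phi^*R,
\]
where $E_R$ is effective and disjoint from $\phi^*R$. Then $\sqrt\gamma\le3ek\log_2(2\nu)$.
\end{proposition}

\subsection{Coincidences of two maps}

Let $\Gamma$ be a curve over $\kappa$, and let $\xi,\eta\colon\Gamma\to\bar X$ be distinct nonconstant maps. Their \emph{coincidence divisor} is $\cc(\xi,\eta)=(\xi,\eta)^*\Delta$, where $\Delta\subset\bar X\times\bar X$ is the diagonal. If $\xi(z)=\eta(z)=x$, its multiplicity at $z$ is the minimum of $\ord_z(f\circ\xi-f\circ\eta)$ over $f\in\OO_{\bar X,x}$, and any uniformizer attains the minimum. We have the weak estimate
\begin{equation}\label{eq:weak}
\deg\cc(\xi,\eta)\le(2\gamma+1)(\deg\xi+\deg\eta).
\end{equation}
Indeed, $\bar X$ has a projective embedding of degree $2\gamma+1$, so some function $t$ of degree at most $2\gamma+1$ has $t\circ\xi\ne t\circ\eta$. Then $\cc(\xi,\eta)\le\cc(t\circ\xi,t\circ\eta)$, and the diagonal of $\mathbb P^1\times\mathbb P^1$ has bidegree $(1,1)$.

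\begin{lemma}\label{lem:common}
Suppose that $\deg\xi\le\deg\eta$. For any set $\RR$ of places of $X$ of degree $k$,
\[
\sum_{R\in\RR}\deg\min(\xi^*R,\eta^*R)\le\max\bigl\{\tfrac12k\,\#\RR,\ 8(2\gamma+1)q^{k/2}\bigr\}\deg\eta .
\]
\end{lemma}
\begin{proof}
This is clear if $\deg\xi\le\frac12\deg\eta$, so assume otherwise. Let $\Phi$ be the $q$-Frobenius endomorphism of $\bar X$. Then $\eta\ne\Phi^i\xi$ and $\xi\ne\Phi^i\eta$ for all $i\ge0$: for $i=0$ by assumption, and for $i>0$ by comparing degrees.

Suppose that $\xi(z)$ and $\eta(z)$ lie in the same place $R\in\RR$. For some $0\le i\le k/2$ we have $\eta(z)=\Phi^i\xi(z)$ or $\xi(z)=\Phi^i\eta(z)$. The multiplicity of $z$ in $\cc(\Phi^i\xi,\eta)$ or $\cc(\xi,\Phi^i\eta)$, respectively, is at least the smaller of the ramification indices of $\xi$ and $\eta$ at $z$. That number is the multiplicity of $z$ in $\min(\xi^*R,\eta^*R)$. Each $z$ arises from at most one $R$. By \eqref{eq:weak}, the sum in the lemma is therefore at most
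\[
2\sum_{0\le i\le k/2}(2\gamma+1)(q^i+1)\deg\eta\le8(2\gamma+1)q^{k/2}\deg\eta .\qedhere
\]
\end{proof}

\subsection{Vector bundles}

Assume from now on the hypotheses of Proposition~\ref{prop:criterion}, and put $K=\kappa(\bar X)\subset\kappa(Z)$. For a sum $\bR=R_1+\dots+R_j$ of $j\ge0$ elements of $\RR$, with repetitions allowed, put $u_\bR=u_{R_1}\cdots u_{R_j}$. Let $W_j\subset\kappa(Z)$ be the $K$-span of these products, and let $\rho_j=\dim_KW_j$. Thus $\rho_0=1$ and $1\le\rho_j\le\nu$. Let $\EE_j$ be the sheaf of sections of $\phi_*\OO_Z(-jB)$ that lie in $W_j$. It is a vector bundle of rank $\rho_j$ on $\bar X$, and
\[
u_\bR\in H^0\bigl(\bar X,\EE_j(e\bR)\bigr).
\]

Say that a nonconstant map $\xi\colon\Gamma\to\bar X$ \emph{splits} $Z$ if it has $\nu$ distinct lifts $\xi_1,\dots,\xi_\nu\colon\Gamma\to Z$. Since $\phi$ is separable, this can always be arranged by passing to a finite cover of $\Gamma$. Writing $L=\kappa(\Gamma)$, we then have $\kappa(Z)\otimes_KL\cong L^\nu$, so evaluation along the lifts gives an injection
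\begin{equation}\label{eq:embed}
\xi^*\EE_j\hookrightarrow\bigoplus_{i=1}^\nu\xi_i^*\OO_Z(-jB).
\end{equation}
The summands have degree $0$. Taking exterior powers, we see in particular that $\deg\EE_j\le0$.

In the next two lemmas, $\xi,\eta\colon\Gamma\to\bar X$ are distinct nonconstant maps that both split $Z$. Let $V_j\subset L^\nu\oplus L^\nu$ be the $L$-span of the vectors
\[
\mathbf u_\bR=\bigl((u_\bR\circ\xi_i)_i,\ (u_\bR\circ\eta_i)_i\bigr),
\]
where $\bR$ is a sum of $j$ elements of $\RR$. Each of the two projections of $V_j$ to $L^\nu$ has dimension $\rho_j$. Under coordinatewise multiplication, $V_1V_{j-1}\subset V_j$.

\begin{lemma}\label{lem:rank}
For every $j\ge1$ we have $\dim_LV_j\ge\rho_j+\rho_{j-1}$.
\end{lemma}
\begin{proof}
By symmetry we may assume that $\deg\xi\le\deg\eta$. It suffices to find $(0,v)\in V_1$ such that no coordinate of $v$ is zero. Indeed, $(0,v)V_{j-1}$ then has dimension $\rho_{j-1}$ and lies in the kernel of the first projection of $V_j$.

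Choose $R_1,\dots,R_{\rho_1}\in\RR$ such that the $u_{R_l}$ form a basis of $W_1$, and put $S=\sum_lR_l$. The wedge product of this basis is a nonzero section of $(\det\EE_1)(eS)$. Its zero divisor $D$ has degree at most $ek\nu$, because $\deg\EE_1\le0$. For $R\in\RR$ write $u_R=\sum_lc_{R,l}u_{R_l}$ with $c_{R,l}\in K$. Replacing $u_{R_l}$ by $u_R$ in the wedge product multiplies it by $c_{R,l}$, and the result is a section of $(\det\EE_1)(eS+eR)$. Hence
\begin{equation}\label{eq:cramer}
c_{R,l}\in H^0\bigl(\bar X,\OO(eR+D)\bigr).
\end{equation}
The vector $\mathbf u_R-\sum_l(c_{R,l}\circ\xi)\,\mathbf u_{R_l}\in V_1$ has the form $(0,v_R)$, where the $i$-th coordinate of $v_R$ is
\[
v_{R,i}=u_R\circ\eta_i-\sum_l(c_{R,l}\circ\xi)(u_{R_l}\circ\eta_i).
\]
We show that for each $i$, some $v_{R,i}$ is nonzero. As $L$ is infinite, a suitable linear combination of the $v_R$ will then serve as $v$.

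Suppose instead that $v_{R,i}=0$ for some $i$ and all $R\in\RR$. Put $H=\xi^*D+e\eta^*S$. This is an effective divisor of degree at most $2ek\nu\deg\eta$, and it does not depend on $R$. By \eqref{eq:cramer},
\[
\eta_i^*B+\eta_i^*E_R-e\eta^*R=\dv(u_R\circ\eta_i)\ge\eta_i^*B-e\xi^*R-H .
\]
Since $\eta_i^*E_R$ is disjoint from $\eta^*R$, it follows that $e\eta^*R\le e\xi^*R+H$. Equivalently,
\[
e\bigl(\eta^*R-\min(\xi^*R,\eta^*R)\bigr)\le H .
\]
The left sides for different $R$ have disjoint supports, so their sum is also at most $H$. Taking degrees gives
\[
\sum_{R\in\RR}\deg\min(\xi^*R,\eta^*R)\ge(k\,\#\RR-2\nu k)\deg\eta .
\]
By \eqref{eq:many}, this contradicts Lemma~\ref{lem:common}.
\end{proof}

\begin{lemma}\label{lem:liouville}
For every $j\ge1$,
\[
\deg\cc(\xi,\eta)\le jek\Bigl(1+\frac{\rho_j}{\rho_{j-1}}\Bigr)(\deg\xi+\deg\eta).
\]
\end{lemma}
\begin{proof}
Put $\cc=\cc(\xi,\eta)$ and $r=\rho_j+\rho_{j-1}$. By Lemma~\ref{lem:rank}, $V_j$ contains linearly independent vectors $\mathbf u_{\bR_1},\dots,\mathbf u_{\bR_r}$. They define an injective map of vector bundles
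\[
\Theta\colon\ \mathcal F=\bigoplus_{l=1}^r\OO_\Gamma(-e\xi^*\bR_l-e\eta^*\bR_l)\ \longrightarrow\ \mathcal G=\xi^*\EE_j\oplus\eta^*\EE_j .
\]
We claim that $\bigwedge^r\Theta$ vanishes on $\rho_{j-1}\cc$.

Let $z$ have multiplicity $c>0$ in $\cc$, and put $x=\xi(z)=\eta(z)$. Trivialize $\EE_j$ near $x$, and use this one trivialization for both summands of $\mathcal G$. Let $t_l$ be a local equation for $e\bR_l$ at $x$, so that $y_l=t_lu_{\bR_l}$ is a vector with entries in $\OO_{\bar X,x}$. The $l$-th summand of $\mathcal F$ is generated at $z$ by $(t_l\circ\xi)(t_l\circ\eta)$. So $\Theta$ is given near $z$ by the $2\rho_j\times r$ matrix whose $l$-th column is
\[
\begin{pmatrix}(t_l\circ\eta)\,(y_l\circ\xi)\\ (t_l\circ\xi)\,(y_l\circ\eta)\end{pmatrix}.
\]
The upper and lower halves are congruent modulo $\mathfrak m_z^c$. Subtracting the upper half from the lower half is a change of basis of $\mathcal G$, after which the last $\rho_j$ rows have entries in $\mathfrak m_z^c$. Every $r\times r$ minor uses at least $r-\rho_j=\rho_{j-1}$ of these rows. This proves the claim.

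We obtain a nonzero map $(\det\mathcal F)(\rho_{j-1}\cc)\to\bigwedge^r\mathcal G$. By \eqref{eq:embed}, the target embeds in a direct sum of line bundles of degree $0$. Therefore
\[
\rho_{j-1}\deg\cc\le-\deg\mathcal F=rjek(\deg\xi+\deg\eta).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:criterion}}

Let $j\ge1$ be minimal with $\rho_j<2\rho_{j-1}$; it exists because the ranks are bounded. Then $2^{j-1}\le\rho_{j-1}\le\nu$, so $j\le\log_2(2\nu)$. Put $\delta=3jek$. Lemma~\ref{lem:liouville} gives
\begin{equation}\label{eq:strong}
\deg\cc(\xi,\eta)\le\delta(\deg\xi+\deg\eta).
\end{equation}
Passing to a finite cover of $\Gamma$ multiplies both sides by the same factor. So \eqref{eq:strong} holds for all distinct nonconstant $\xi,\eta$, whether or not they split $Z$.

Let $f_1,f_2$ be fibers of the two projections of $\bar X\times\bar X$, and put $M=\delta(f_1+f_2)-\Delta$. Then $M\cdot f_i=\delta-1\ge0$ and $M\cdot\Delta=2\delta+2\gamma-2\ge0$. On the normalization of any irreducible curve other than $\Delta$ and the fibers, the two projections are distinct and nonconstant. By \eqref{eq:strong}, $M$ has nonnegative degree on such a curve as well. Thus $M$ is nef. A nef divisor on a smooth projective surface has nonnegative self-intersection \cite{Kle}, so
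\[
0\le M^2=2\delta^2-4\delta+2-2\gamma=2(\delta-1)^2-2\gamma .
\]
Hence $\sqrt\gamma\le\delta\le3ek\log_2(2\nu)$. \qed

\section{Bounds in terms of the exponent}

We return to the extension $F'/F$ and assume that $eG=0$.

\begin{lemma}\label{lem:q}
We have $q\le(e+1)^2$. If $F'/F$ is constant, then $q^{d/2}\le e(\sqrt q+1)+1$.
\end{lemma}
\begin{proof}
In the purely geometric case, $G$ embeds in the $e$-torsion of the $n$-dimensional abelian variety $J'/\pi^*J$. Hence $(\sqrt q-1)^{2n}\le m\le e^{2n}$. In the constant case, $G$ is a quotient of $J(\FF_{q^d})$ and so is generated by $2g$ elements. The Weil bounds give
\[
\Bigl(\frac{q^{d/2}-1}{\sqrt q+1}\Bigr)^{2g}\le m\le e^{2g},
\]
which implies both assertions because $d\ge2$.
\end{proof}

To prove \eqref{eq:exponent}, assume that $g'\ge2$. Let $k$ be the least integer such that $y=(q')^{k/2}$ is at least $100q'g'$. Then $k\le2\log_q(100g')+3$, and the Weil bound gives
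\begin{equation}\label{eq:points}
\#C'(\FF_{(q')^k})\ge y^2-2g'y\ge(100q'-2)g'y .
\end{equation}
We will apply Proposition~\ref{prop:criterion} to $X=C'$ over $\FF_{q'}$, with $\nu\le d^*\le g'$. Its conclusion is then \eqref{eq:exponent}. Since $k\le2y$ and $2g'+1\le\frac52g'$, condition \eqref{eq:many} follows from
\begin{equation}\label{eq:enough}
k\,\#\RR>28g'y .
\end{equation}
In each case below, $Q$ is a fixed divisor of degree $k$ on $C'$.

\subsection{Purely geometric extensions}

\begin{lemma}\label{lem:g2}
Inequality \eqref{eq:exponent} holds if $F'/F$ is purely geometric and $g\ge2$.
\end{lemma}
\begin{proof}
Consider the points $x\in C'(\FF_{q^k})$ at which $\pi$ is unramified and for which $\FF_q(\pi(x))=\FF_{q^k}$. They make up a set $\RR$ of places of degree $k$, and $\pi$ is injective on the geometric points of each such place. The first condition excludes at most $2g'-2$ points. A proper subfield of $\FF_{q^k}$ has at most $y$ elements, so by \eqref{eq:crude} the second condition excludes at most
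\[
4d(g+1)y\le12d(g-1)y\le12g'y
\]
points. Thus \eqref{eq:enough} follows from \eqref{eq:points}.

For $R\in\RR$, the class of $e(R-Q)$ lies in $\pi^*J$. So there are a divisor $M_R$ on $\bar C$ and a function $f_R$ on $\bar C'$ with
\[
\dv(f_R)=e(R-Q)-\pi^*M_R .
\]
Let $Z$ be the normalization of an irreducible component of $\bar C'\times_{\bar C}\bar C'$ other than the diagonal, with projections $\phi,\psi\colon Z\to\bar C'$. The map $\phi$ is separable of degree at most $d-1$, and of degree $1$ if $F'/F$ is Galois. Since $\pi\phi=\pi\psi$, we have $\deg\psi=\deg\phi$, and the function $u_R=(f_R\circ\psi)/(f_R\circ\phi)$ has divisor
\[
B+e\psi^*R-e\phi^*R,\qquad B=e(\phi^*Q-\psi^*Q),\qquad\deg B=0 .
\]

It remains to check that $\psi^*R$ and $\phi^*R$ are disjoint. If $\phi(z)$ and $\psi(z)$ both lie in $R$, they are the same point $x$, because $\pi$ is injective on $R$. But $\pi$ is \'etale at $x$, so the fiber product is smooth at $(x,x)$. The diagonal is then its only component through that point, a contradiction. Proposition~\ref{prop:criterion} now applies.
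\end{proof}

\begin{lemma}\label{lem:g1}
Inequality \eqref{eq:exponent} holds if $F'/F$ is purely geometric and $g\le1$.
\end{lemma}
\begin{proof}
By \eqref{eq:crude} and \eqref{eq:points}, $C'$ has at least $96qg'y/k$ places $R$ of degree $k$. The classes of $e(R-Q)$ lie in $(\pi^*J)(\FF_q)$, a group of order at most $(\sqrt q+1)^2\le3q$. So there is a set $\RR$ of such places with $k\,\#\RR\ge32g'y$ for which the divisors $eR$ are all linearly equivalent. Apply Proposition~\ref{prop:criterion} with $Z=\bar C'$, $B=0$ and $E_R=eR'$, where $R'$ is any other element of $\RR$.
\end{proof}

\subsection{Constant extensions}

\begin{lemma}\label{lem:constant}
Inequality \eqref{eq:exponent} holds if $F'/F$ is constant.
\end{lemma}
\begin{proof}
Here $\bar C'=\bar C$ and $g'=g$. Let $\sigma$ be the $q$-power Frobenius acting on geometric points. Let $\RR$ be the set of places of $C'$ made up of points $x$ with $\FF_q(x)=\FF_{q^{dk}}$. These places have degree $k$ over $\FF_{q'}$, and \eqref{eq:enough} follows from \eqref{eq:points} and from \eqref{eq:crude} applied to $C$. The $\sigma$-orbit of such a point has $dk$ elements, so $\sigma R$ is disjoint from $R$.

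The class of $e(R-Q)$ lies in $J(\FF_q)$, so it is fixed by $\sigma$. Hence $e(Q-\sigma Q)+e\,\sigma R-eR$ is principal. Apply Proposition~\ref{prop:criterion} with $Z=\bar C'$, $B=e(Q-\sigma Q)$ and $E_R=e\,\sigma R$.
\end{proof}

\subsection{Examples}

\begin{lemma}\label{lem:hermitian}
Let $s$ be a prime power and $q=s^2$. There are a constant and a purely geometric quadratic extension with $g'=s(s-1)/2$ for which $G$ has exponent $s-1$.
\end{lemma}
\begin{proof}
The Hermitian curve $X\colon y^s+y=x^{s+1}$ has genus $s(s-1)/2$ and has $s^3+1$ points over $\FF_q$. So all of its Frobenius eigenvalues equal $-s$. As Frobenius is semisimple, it acts on the Jacobian as multiplication by $-s$. By Lemma~\ref{lem:q}, it suffices in each case to show that $s-1$ kills $G$.

For the constant extension take $C=X$. If $P\in J(\FF_{q^2})$, then $(1-s)P$ is the trace of $P$, which lies in $J(\FF_q)$.

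For the purely geometric extension, let $\iota(x,y)=(-x,y)$ if $s$ is odd, and $\iota(x,y)=(x,y+1)$ if $s$ is even. Let $C'\to C=X/\iota$ be the twist from \S\ref{sec:twist}. It is ramified at infinity, so $g'>g$. Frobenius acts on $J'$ as $-s\iota$. Every $P\in J'(\FF_q)$ therefore satisfies $sP=-\iota P$, and so
\[
(s-1)P=-(P+\iota P)=-\pi^*\pi_*P .\qedhere
\]
\end{proof}

\begin{thebibliography}{ACHKR24}

\bibitem[ACHKR24]{ACHKR} S. Arango-Pi\~neros, M. Chara, A. S. Hamakiotes, K. S. Kedlaya, and G. Rama, \emph{Bounds for the relative class number problem for function fields}, arXiv:2412.12467.

\bibitem[DV83]{DV} V. G. Drinfeld and S. G. Vl\u adu\c t, \emph{Number of points of an algebraic curve}, Funct. Anal. Appl. \textbf{17} (1983), 53--54.

\bibitem[FM21]{FM} M. Fulger and T. Murayama, \emph{New constructions of nef classes on self-products of curves}, arXiv:2101.09827.

\bibitem[GS96]{GS} A. Garcia and H. Stichtenoth, \emph{On the asymptotic behaviour of some towers of function fields over finite fields}, J. Number Theory \textbf{61} (1996), 248--273.

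\bibitem[KK24]{KK} B. Kadets and D. Keliher, \emph{Exponents of Jacobians and relative class groups}, arXiv:2410.11962.

\bibitem[Ked22a]{K1} K. S. Kedlaya, \emph{The relative class number one problem for function fields, I}, Res. Number Theory \textbf{8} (2022), Paper No. 79.

\bibitem[Ked22b]{K2} K. S. Kedlaya, \emph{The relative class number one problem for function fields, II}, arXiv:2206.02084.

\bibitem[Ked24]{K3} K. S. Kedlaya, \emph{The relative class number one problem for function fields, III}, LuCaNT: LMFDB, computation, and number theory, Contemp. Math. \textbf{796}, Amer. Math. Soc., 2024, 55--73.

\bibitem[Kle66]{Kle} S. L. Kleiman, \emph{Toward a numerical theory of ampleness}, Ann. of Math. (2) \textbf{84} (1966), 293--344.

\bibitem[LZ14]{LZ} P. Lebacque and A. Zykin, \emph{On the number of rational points of Jacobians over finite fields}, arXiv:1412.2609.

\bibitem[LM76]{LM} J. R. C. Leitzel and M. L. Madan, \emph{Algebraic function fields with equal class number}, Acta Arith. \textbf{30} (1976), 169--177.

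\bibitem[MM77]{MM} M. L. Madan and D. J. Madden, \emph{The exponent of class groups in congruence function fields}, Acta Arith. \textbf{32} (1977), 183--205.

\bibitem[Ser20]{Serre} J.-P. Serre, \emph{Rational points on curves over finite fields}, Documents Math\'ematiques \textbf{18}, Soc. Math. France, 2020.

\bibitem[Sti79]{Sti} H. Stichtenoth, \emph{Zur Divisorklassengruppe eines Kongruenzfunktionenk\"orpers}, Arch. Math. \textbf{32} (1979), 336--340.

\bibitem[TV02]{TV} M. A. Tsfasman and S. G. Vl\u adu\c t, \emph{Infinite global fields and the generalized Brauer--Siegel theorem}, Mosc. Math. J. \textbf{2} (2002), 329--402.

\end{thebibliography}
\end{document}
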